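\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\xist}{\xi_{st}}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\su}{s}
\DeclareMathOperator{\sign}{sign}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Lutz twist and contact surgery distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If two closed $3$-manifolds are related by surgery on a link with $n$
components, we show that any two contact structures on them are related by
contact surgery on a Legendrian link with at most $\max(n+2,3)$ components.
This bound is attained for every~$n$. On a fixed manifold, two components
suffice unless both contact structures are tight and of opposite parity.
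It follows that the contact surgery number exceeds the topological surgery
number by at most two.
\end{abstract}
\maketitle

\section{Introduction}
By a theorem of Ding and Geiges~\cite{dige04}, any two contact $3$-manifolds
are related by contact $(\pm 1)$-surgery along a Legendrian link. Here
$3$-manifolds are closed, connected and oriented unless we say otherwise,
contact structures are positive and cooriented, and the result of a contact
surgery is considered up to contactomorphism.

The theorem does not say how many components the link must have. Write
$\cs_{\pm 1}((Y,\xi),(Y',\xi'))$ for the least number of components of a
Legendrian link in $(Y,\xi)$ on which contact $(\pm 1)$-surgery gives
$(Y',\xi')$. Write $\cs$ for the corresponding number when all non-zero
rational coefficients, and all tight contact structures on the glued-in solid
tori, are admitted. These numbers are bounded below by $\su_{\Z}(Y,Y')$ and
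$\su(Y,Y')$, respectively, the least number of components of a link in $Y$
with an integral or rational Dehn surgery to~$Y'$.

Ding, Geiges and Stipsicz~\cite{dgs05} proved that two components suffice
when $Y'=Y$ and $\xi'$ arises from $\xi$ by a simple Lutz twist. A
four-component diagram for the full Lutz twist is given in~\cite{ozpa}.
Lutz twists only produce overtwisted contact structures, and the known
general bounds spend further surgeries on adjusting the homotopy class and on
returning to a tight structure. For $(Y,\xi)=(S^3,\xist)$, Etnyre, Kegel and
Onaran~\cite{eko} obtained $\cs_{\pm 1}\leq\su_{\Z}+3$ and $\cs\leq\su+3$,
and they asked whether $\cs-\su=3$ can occur \cite[Question~1.3]{eko}. For
arbitrary pairs, Kegel, Nonino and Yadav~\cite{kny} proved
$\cs_{\pm 1}\leq\su_{\Z}+5$, together with a variant for rational
coefficients, and left open whether this is sharp.

In this note we determine the optimal bounds. They are
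\[ \cs_{\pm 1}\leq\max(\su_{\Z}+2,\,3),\qquad \cs\leq\max(\su+2,\,3)\]
(Theorem~\ref{thm:distance}), and both are attained for every value of the
topological distance (Theorem~\ref{thm:sharp}). For $Y'=Y$, the two-component
statement of~\cite{dgs05} extends to all pairs of contact structures, with
the possible exception of pairs of tight structures that differ in a certain
mod~$2$ invariant (Theorem~\ref{thm:two}). Such exceptions do occur, but not
on~$S^3$, so the question of Etnyre, Kegel and Onaran has a negative answer.

As in \cite{dige04,eko,kny}, we pass through overtwisted manifolds and use
Lutz twists. The saving comes from letting the surgery that makes the manifold
overtwisted absorb the Lutz twist as well.

We take for granted the basic facts about contact surgery from
\cite{dige01,dige04,dgs04,geig}. In particular, contact $(+1)$- and
$(-1)$-surgeries are undone by the opposite surgery on a push-off. We write
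$\xi(K)$ for the contact manifold obtained from $(Y,\xi)$ by contact
$(+1)$-surgery along~$K$, and $S_{\pm}$ for the stabilisation that changes
the rotation number by~$\pm 1$.

\section{The Lutz twist and overtwisted structures}
\label{sec:lutz}
We normalise the $d_3$-invariant by $d_3(\xist)=0$, so that it is additive
under connected sum. For a contact $(\pm 1)$-surgery diagram in $(S^3,\xist)$
with $n$ components, $q$ of which have coefficient~$+1$, and with torsion
Euler class, one has \cite[Corollary~3.6]{dgs04}
\begin{equation}
\label{eqn:d3}
d_3=\tfrac{1}{4}\bigl(c^2-3\sigma-2n\bigr)+q,
\end{equation}
where $\sigma$ is the signature of the linking matrix and $c$ is the class
defined by the rotation numbers.

Eliashberg's classification~\cite{elia89}, see also~\cite{bem}, will be used
in the following form. On a compact connected $3$-manifold $W$, a plane field
that is contact near $\partial W$ is homotopic rel boundary to an overtwisted
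contact structure. Two overtwisted contact structures that agree near
$\partial W$ and are homotopic rel boundary are isotopic rel boundary.

Let $\xi_m$ be the overtwisted contact structure on $S^3$ with $d_3=m$. For a
contact structure $\xi$ on $W$ we write $\xi[m]$ for $\xi\#\xi_m$, regarded
as a contact structure on~$W$. Thus $\xi[m][m']\cong\xi[m+m']$. The structure
$\xi[0]$ is homotopic to~$\xi$, and isotopic to it if $\xi$ is overtwisted.
Two contact structures $\xi,\xi'$ that agree near $\partial W$ have a primary
difference class
\[ d^2(\xi,\xi')\in H^2(W,\partial W)\cong H_1(W).\]
This class is additive, and it vanishes if and only if $\xi'$ is homotopic
rel boundary to $\xi[m]$ for some~$m$.

Write $\xi^T$ for the overtwisted contact structure obtained by a simple Lutz
twist along a positively transverse knot~$T$. With the appropriate sign
convention, $d^2(\xi,\xi^T)=[T]$; see \cite[Chapter~4]{geig} for these
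homotopical facts. The theorem of~\cite{dgs05} says that if $T$ is the
positive transverse push-off of a Legendrian knot~$L_1$, then $\xi^T$ is
obtained by contact $(+1)$-surgery on $L_1$ and on~$L_2$, a push-off of $L_1$
with two negative stabilisations. In $(S^3,\xist)$ this gives
\begin{equation}
\label{eqn:lutz}
d_3(\xist^T)=\rot(L_1)-\tb(L_1).
\end{equation}

By a \emph{standard neighbourhood} we mean a contact embedded copy of
\[ V=\bigl(S^1\times D^2,\,\ker(\cos\theta\,dx-\sin\theta\,dy)\bigr).\]
The vector field $x\,\partial_x+y\,\partial_y$ is contact. Hence any
Legendrian link can be moved off a disjoint union of standard neighbourhoods
by a Legendrian isotopy: first make it disjoint from their cores, then apply
the flow.

Contact $(+1)$-surgery on a stabilised knot $S_{\pm}K$ is overtwisted, and an
overtwisted disc is found in the surgered standard neighbourhood of~$K$.
Indeed, the dividing curves on the boundary of that neighbourhood become
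meridians.

The solid torus glued in by a rational contact surgery need not be a standard
neighbourhood. Call a contact surgery \emph{thin} if each glued-in solid
torus is contactomorphic to a concentric solid torus in the interior of~$V$.
Contact $(\pm 1)$-surgeries are thin. For every coefficient $r\neq 0$ there
is a thin contact $r$-surgery. This is because $V$ contains concentric convex
tori with two dividing curves of any negative slope~\cite{hond}, and every
non-meridional slope is negative for a suitable choice of longitude.

\begin{lem}
\label{lem:thick}
Let $\phi$ be an orientation preserving embedding of finitely many copies of
$V$ into $(Z,\zeta)$. Let $N$ be either empty, or a union of concentric solid
tori, one in the interior of each copy, near which $\phi$ is a contact
embedding. If $Z\setminus\phi(N)$ is overtwisted, then $\phi$ is isotopic
rel $N$ to a contact embedding.
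\end{lem}

\begin{proof}
On the image of~$\phi$, the push-forward of the model structure is homotopic
to $\zeta$ rel~$\phi(N)$. For $N\neq\emptyset$ this holds because $V$
deformation retracts onto a concentric solid torus, and for $N=\emptyset$
because $V\simeq S^1$ and $\pi_1(S^2)=0$. Extend the homotopy over~$Z$. The
resulting plane field is homotopic, rel the image of~$\phi$, to a contact
structure $\zeta_1$ that is overtwisted outside this image. By Eliashberg's
classification, $\zeta_1$ is isotopic to $\zeta$ rel~$\phi(N)$.
\end{proof}

The case $N=\emptyset$ is the familiar fact that in an overtwisted manifold
every framed link is isotopic to a Legendrian link with its contact framing.

\section{The parity of a contact structure}
Let $X$ be a compact almost complex $4$-manifold with boundary $Y$ and
complex tangencies~$\xi$. Set
\[ \nu(Y,\xi)=\chi(X)+\sigma(X)-1\in\Z/4.\]
This does not depend on~$X$: one can close up any such $X$ with a fixed
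symplectic cap~\cite{etho02}, and $\chi+\sigma$ is divisible by $4$ for closed
almost complex $4$-manifolds. It depends only on the homotopy class of~$\xi$,
and it is a version of the canonical mod~$2$ grading of Kronheimer and
Mrowka~\cite{krmr}. The existence of $X$ is shown in the next proof.

\begin{lem}
\label{lem:nu}
Let $(Y,\xi)$ be obtained from $(S^3,\xist)$ by contact surgery with
coefficients $r_1,\ldots,r_n\in\Q\setminus\{0\}$. Let $Q$ be the rational
linking matrix, with the topological coefficients $\tb+r_i$ on the diagonal.
Then
\[ \nu(Y,\xi)\equiv\sigma(Q)-\sum_{i=1}^n\sign(r_i)\pmod 4.\]
\end{lem}

\begin{proof}
Suppose first that $q$ of the coefficients are $+1$ and the others are~$-1$.
By \cite[Section~3]{dgs04}, the connected sum of the handlebody defined by
the diagram with $q$ copies of $\mathbb{C}P^2$ is almost complex with
boundary $(Y,\xi)$. So $\nu\equiv\sigma(Q)+n+2q$, which is the assertion.

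In general we apply the algorithm of \cite{dige04,dgs04} that converts the
diagram into a $(\pm 1)$-diagram, and check that its two steps preserve the
right-hand side. Let $t$ be the Thurston--Bennequin invariant of the
component being replaced, and $r$ its coefficient.

If $r>0$, the component is replaced by parallel copies with coefficients
$a_1,\ldots,a_k$, each negative or equal to~$1$, where $\sum 1/a_i=1/r$. On
their span the linking form is $t(\sum x_i)^2+\sum a_ix_i^2$. The hyperplane
$H=\{\sum x_i=0\}$ is orthogonal to the other components and to the vector
$v=(r/a_1,\ldots,r/a_k)$. This vector has square $t+r$ and the same linking
numbers as the original component. For the form $\sum a_ix_i^2$, too, $v$ is
orthogonal to $H$, and there it has square~$r$. So the signature on $H$ is
$\sum\sign(a_i)-\sign(r)$, as required.

If $r<0$, the component is replaced by $k$ successively stabilised push-offs
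with coefficient~$-1$. After handle slides these form a linear chain with
framings $t+a_1,a_2,\ldots,a_k$, where $r=a_1-1/(a_2-1/(\cdots))$ and
$a_2,\ldots,a_k\leq -2$. Only the first member of the chain links the other
components. Splitting off the last $k-1$ members, we see that the new matrix
is congruent over $\Q$ to the sum of $Q$ and a negative definite matrix of
rank $k-1$. So both $\sigma(Q)$ and $\sum\sign(r_i)$ drop by $k-1$.
\end{proof}

The nullity of $Q$ is $b_1(Y)$, so $\nu(Y,\xi)\equiv b_1(Y)$ mod~$2$. Thus
$\nu$ takes only two values on a given manifold. We say that two contact
structures on $Y$ have the \emph{same parity} if these values agree, and
\emph{opposite parity} otherwise.

By the lemma, $\nu$ is additive under connected sum. The structure $\xi_1$ is
given by contact $(+1)$-surgery on an unknot with $\tb=-2$, so
$\nu(\xi_1)=2$. The two surgeries of a Lutz twist add a block of signature
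zero to~$Q$, since after a handle slide one of the two knots is a $0$-framed
meridian of the other~\cite{dgs05}. Hence
\begin{equation}
\label{eqn:shift}
\nu(\xi[m])=\nu(\xi)+2m,\qquad \nu(\xi^T)=\nu(\xi)+2.
\end{equation}

Every Legendrian link in $(Y,\xi)$ can be moved into the exterior of a
$(\pm 1)$-diagram for $(Y,\xi)$. The lemma therefore has the following
consequences.
\begin{itemize}
\item[(i)] Suppose that one component of a contact surgery link in $(Y,\xi)$
is stabilised, with the topological surgery kept fixed, so that its contact
coefficient turns from negative to positive. Then the parity of the result
changes.
\item[(ii)] A contact $r$-surgery along a knot that changes $b_1$ changes
$\nu$ by $-\sign(r)$. Indeed, if adding a row and column to a symmetric
matrix changes the nullity, it preserves the signature.
\item[(iii)] Contact $(-1)$-surgery along an $n$-component link changes $\nu$
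by $n$ plus the signature of the surgery cobordism.
\end{itemize}

\section{The surgery link for a pair of contact manifolds}
\label{sec:link}
We first state the result for two contact structures on the same manifold.

\begin{thm}
\label{thm:two}
Let $\xi$ and $\xi'$ be contact structures on~$Y$. In each of the following
cases, $(Y,\xi')$ is obtained from $(Y,\xi)$ by contact surgery along a
Legendrian two-component link with the given coefficients.
\begin{itemize}
\item[(a)] The parities are the same; coefficients $(+1,-1)$.
\item[(b)] The parities are opposite and $\xi'$ is overtwisted;
coefficients $(+1,+1)$.
\item[(c)] The parities are opposite and $\xi$ is overtwisted;
coefficients $(-1,-1)$.
\end{itemize}
\end{thm}

Parts (b) and (c) only combine~\cite{dgs05} with the classical argument of
Lutz. The substance is in~(a), where $\xi$ and $\xi'$ may be tight and may
induce different spin$^c$ structures.

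\begin{thm}
\label{thm:distance}
For any contact $3$-manifolds $(Y,\xi)$ and $(Y',\xi')$ we have
\begin{align*}
\cs_{\pm 1}\bigl((Y,\xi),(Y',\xi')\bigr)
  &\leq\max\bigl(\su_{\Z}(Y,Y')+2,\,3\bigr),\\
\cs\bigl((Y,\xi),(Y',\xi')\bigr)&\leq\max\bigl(\su(Y,Y')+2,\,3\bigr).
\end{align*}
There is also a contact surgery link from $(Y,\xi)$ to $(Y',\xi')$ with one
coefficient $+1$ and $\su_{\Z}(Y,Y')+2$ coefficients~$-1$.
\end{thm}

The two theorems are proved together. In (1) we introduce a family of
Legendrian knots, and in (2) we show that surgery on them turns a Lutz twist
into a connected sum with a prescribed~$\xi_m$, $m$ odd. In (3) we show that
most of these knots in $\xi[0]$ come from knots in~$\xi$. From this we deduce
in (4) that two contact structures of the same parity have a common
$(+1)$-surgery. A given topological surgery is inserted in~(5), and the
parity is adjusted in~(6).

\vspace{2mm}

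(1) Let $R_g\subset(S^3,\xist)$ be the Legendrian $(2,2g+1)$-torus knot with
$\tb=2g-1$ and $\rot=0$. For an oriented Legendrian knot $L$ in any contact
manifold and integers $a,b\geq 0$, set
\[ L_{a,b}=S_+^aS_-^b(L\# R_g),\qquad g=\lfloor (a+b)/2\rfloor.\]
The Legendrian connected sum is well defined up to Legendrian isotopy and
commutes with stabilisation~\cite{etho03}. We form $L_{a,b}$ inside a small
standard neighbourhood $V'$ of~$L$. For $L$ in $(S^3,\xist)$ we have
\[ \rot(L_{a,b})=\rot(L)+a-b,\qquad
\tb(L_{a,b})=\begin{cases}\tb(L)&\text{for $a+b$ even,}\\
\tb(L)-1&\text{for $a+b$ odd.}\end{cases}\]

\vspace{2mm}

(2) Let $V\supset V'$ be a larger standard neighbourhood of $L\subset(Y,\xi)$,
and $L_1\subset V\setminus V'$ a Legendrian push-off of~$L$. Let $T$ be the
positive transverse push-off of~$L_1$, and perform the Lutz twist along $T$
inside $V\setminus V'$. We claim that
\begin{equation}
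\label{eqn:absorb}
\xi^T(L_{a,b})\cong\xi(L_{a,b})[b-a]\qquad\text{for $a+b$ odd.}
\end{equation}

Write $K=L_{a,b}$ and $\rho=a-b$. Let $W$ be the manifold obtained from $V$
by the surgery on~$K$, with contact structure~$\zeta$. The pair $(W,\zeta)$
and the knot $T\subset W$ do not depend on the ambient manifold. To study
them, embed $V$ in $(S^3,\xist)$ so that $L$ is the unknot with $\tb=-1$ and
$\rot=0$. Then $\tb(K)=-2$, and the surgery framing of $K$ is~$-1$.

A class in $H_1(V\setminus K)$ is determined by its winding number in $V$ and
its linking number with~$K$. Both for $T$ and for the surgery longitude of
$K$ these numbers are $1$ and~$-1$. Hence $[T]=0$ in $H_1(W)$. It follows
that $\zeta^T$ is homotopic to $\zeta[m]$ rel $\partial W$ for some
integer~$m$.

We find $m$ as a difference of $d_3$-invariants in the homology sphere
obtained by surgery on $K\subset S^3$ (this is an instance of
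\cite[Proposition~1.3]{kny}). After the Lutz twist the surgery diagram is
$K\sqcup L_1\sqcup L_2$, with all contact coefficients~$+1$. Its linking
matrix and rotation numbers are
\[ \begin{pmatrix}-1&-1&-1\\-1&0&-1\\-1&-1&-2\end{pmatrix}
\qquad\text{and}\qquad(\rho,0,-2).\]
In the basis $K$, $L_1-K$, $L_2-K$ these become $\mathrm{diag}(-1,1,-1)$ and
$(\rho,-\rho,-\rho-2)$. By~\eqref{eqn:d3},
\[ m=\tfrac{1}{4}\bigl(\rho^2-(\rho+2)^2-4\bigr)+2=-\rho.\]
The homotopy in $W$ extends by the constant one over $Y\setminus V$. Both
sides of~\eqref{eqn:absorb} are overtwisted, so the claim follows.

\vspace{2mm}

(3) Next we claim: \emph{if $L$ is an oriented Legendrian knot in
$(Y,\xi[0])$, then for all sufficiently large $a$ and $b$ there is a
Legendrian knot $K$ in $(Y,\xi)$ with $\xi(K)\cong\xi[0](L_{a,b})$.}

Choose a Legendrian knot $L_0$ in $(Y,\xi)$ that misses the ball used for the
connected sum and is smoothly isotopic to~$L$. We may regard $L_0$ as a knot
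in $(Y,\xi[0])$. Smoothly isotopic oriented Legendrian knots have a common
stabilisation. This is due to Fuchs and Tabachnikov~\cite{futa} in
$\mathbb{R}^3$, and is proved for all contact $3$-manifolds in
\cite[Theorem~1]{dige11}. So $S_+^iS_-^jL$ is Legendrian isotopic to
$S_+^kS_-^lL_0$ in $(Y,\xi[0])$ for some $i,j,k,l\geq 0$. For $a>i$ and
$b>j$, the knot $L_{a,b}$ is then Legendrian isotopic to
\[ K=S_+^{a-i+k}S_-^{b-j+l}(L_0\# R_g).\]
This knot lies in the summand $(Y,\xi)$, whence
$\xi[0](L_{a,b})\cong\xi(K)[0]$. Since $K$ is stabilised, $\xi(K)$ is
overtwisted, and $\xi(K)[0]\cong\xi(K)$.

\vspace{2mm}

(4) Let $\eta'$ and $\xi'$ be contact structures of the same parity on a
manifold~$Y'$, and let $L$ be any Legendrian knot in $(Y',\eta')$ that
represents the class $d^2(\eta',\xi')$. We claim: \emph{there is an odd
integer $\rho$ such that, for all sufficiently large $a,b$ with $a-b=\rho$,
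there is a Legendrian knot $K'$ in $(Y',\xi')$ with
$\xi'(K')\cong\eta'(L_{a,b})$.}

With $T$ as in (2), we have $d^2((\eta')^T,\xi')=0$. So $\xi'$ is homotopic
to $\eta''=(\eta')^T[\rho]$ for some integer~$\rho$, where the connected sum
is taken away from~$V$. By~\eqref{eqn:shift} and the parity assumption,
$\rho$ is odd. For $a-b=\rho$, equation~\eqref{eqn:absorb} gives
\[ \eta''(L_{a,b})\cong\eta'(L_{a,b})[-\rho][\rho]\cong\eta'(L_{a,b}),\]
since $\eta'(L_{a,b})$ is overtwisted. Now $\eta''$ is isotopic to $\xi'[0]$,
and $L$ is a Legendrian knot for $\eta''$ that does not depend on $a$
and~$b$. So the claim follows from~(3).

\vspace{2mm}

(5) We can now build the link. \emph{Suppose that $(Y',\eta')$ is obtained
from $(Y,\xi[0])$ by a thin contact surgery along a Legendrian link~$\J$,
possibly empty, with coefficients $r_1,\ldots,r_n$. If $\xi'$ has the same
parity as~$\eta'$, then $(Y',\xi')$ is obtained from $(Y,\xi)$ by contact
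surgery along a Legendrian link with coefficients $+1,r_1,\ldots,r_n,-1$.}

Let $U\subset Y$ be the union of the standard neighbourhoods removed in the
surgery, and $N\subset Y'$ the union of the solid tori glued in. The common
complement $Y\setminus U=Y'\setminus N$ carries all of $H_1(Y')$. So it
contains a Legendrian knot $L$ representing $d^2(\eta',\xi')$, and we take
$V$ inside this complement. Choose $a$ and $b$ with $a-b=\rho$ so large that
(4) applies in $(Y',\eta')$ and (3) applies in $(Y,\xi[0])$. Put
\[ (Z,\zeta)=\xi[0](L_{a,b})\cong\xi(K),\qquad
(Z',\zeta')=\eta'(L_{a,b})\cong\xi'(K').\]
Then $(Z',\zeta')$ is obtained from $(Z,\zeta)$ by the given surgery
along~$\J$. The common complement $E=Z\setminus U=Z'\setminus N$ is
overtwisted, because it contains the surgered copy of~$V$.

Reversing the surgeries on $K$ and $K'$, we find Legendrian knots
$M\subset(Z,\zeta)$ and $M'\subset(Z',\zeta')$ on which contact
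$(-1)$-surgery gives $(Y,\xi)$ and $(Y',\xi')$, respectively. Since $U$
consists of standard neighbourhoods, $M$ can be moved into~$E$. Since the
surgery is thin and $E$ is overtwisted, Lemma~\ref{lem:thick} shows that $N$
is contained in a disjoint union of standard neighbourhoods in
$(Z',\zeta')$. So $M'$ can be moved into $E$ as well. After a small
perturbation, $M$ and $M'$ are disjoint.

Let $P$ be a push-off of $M$ close to~$M$. Identify $(Y,\xi)$ with the result
of contact $(-1)$-surgery on~$M$. It then contains the Legendrian link
$P\sqcup\J\sqcup M'$. Contact $(+1)$-surgery on $P$ restores $(Z,\zeta)$, by
a contactomorphism that is the identity outside a small neighbourhood of~$M$.
The surgery along $\J$ then gives $(Z',\zeta')$, and contact $(-1)$-surgery
on $M'$ gives $(Y',\xi')$.

\vspace{2mm}

(6a) We prove Theorem~\ref{thm:two}. Part (a) is the case $\J=\emptyset$
of~(5).

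For (b), let $L$ represent $d^2(\xi,\xi')$, and let $T$ be its positive
transverse push-off. Then $\xi'$ is homotopic to $\xi^T[m]$, and $m$ is even
by~\eqref{eqn:shift}. Choose $a,b\geq 0$ with $a-b=m$, and let $T'$ be the
positive transverse push-off of~$L_{a,b}$. The knots $T$ and $T'$ are
homologous in~$V$, so on $V$ the structure $\xi^{T'}$ is homotopic rel
boundary to $\xi^T[m']$ for some~$m'$. Embedding $V$ in $(S^3,\xist)$ and
using~\eqref{eqn:lutz}, we find $m'=m$. Thus $\xi'$ is isotopic
to~$\xi^{T'}$, and the theorem of~\cite{dgs05} applies. Part (c) follows by
exchanging $\xi$ and $\xi'$ and reversing the surgeries.

\vspace{2mm}

(6b) We prove Theorem~\ref{thm:distance}. Suppose that $Y'$ is obtained from
$Y$ by non-trivial Dehn surgeries on the components of an $n$-component link,
with $n\geq 1$. By Lemma~\ref{lem:thick}, this link has a Legendrian
realisation $\J$ in $(Y,\xi[0])$ for which all contact coefficients $r_i$ lie
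in $[-1,0)$. Stabilising the first component twice gives a second
realisation, with first coefficient $r_1+2>0$. (This way of exchanging the
sign of a surgery is also used in~\cite{keon}.) Perform a thin surgery in
either case. By (i), the two resulting contact structures on $Y'$ have
opposite parity, so one of them has the parity of~$\xi'$. Now (5) yields a
link with $n+2$ components. If the Dehn surgery is integral, all its contact
coefficients are~$\pm 1$.

For the last statement, take an integral surgery link with
$\su_{\Z}(Y,Y')\geq 0$ components, and add a split unknot with framing $+1$
or~$-1$. Realise either link in $(Y,\xi[0])$ with all contact coefficients
equal to~$-1$. The signatures of the two cobordisms differ by~$2$. By (iii),
one of the two results has the parity of~$\xi'$, and (5) applies. For
$Y'\cong Y$ this gives a link with three components, which settles the
remaining case of the two inequalities.

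\vspace{2mm}

This proves Theorems \ref{thm:two} and~\ref{thm:distance}. \qed

\vspace{2mm}

The surgery numbers of~\cite{eko} are the distances from $(S^3,\xist)$ or
from~$S^3$. The number $\cs_{L,\pm 1}$ refers to $(\pm 1)$-diagrams with at
most one coefficient~$+1$.

\begin{cor}
Every contact $3$-manifold satisfies
\begin{gather*}
\cs(Y,\xi)\leq\su(Y)+2,\qquad\cs_{\pm 1}(Y,\xi)\leq\su_{\Z}(Y)+2,\\
\cs_{L,\pm 1}(Y,\xi)\leq\su_{\Z}(Y)+3.
\end{gather*}
\end{cor}

\begin{proof}
This is contained in Theorem~\ref{thm:distance}, except for the first two
inequalities when $Y=S^3$. In that case $\xi$ is standard or
overtwisted~\cite{elia92}, and Theorem~\ref{thm:two} applies.
\end{proof}

Each of these bounds is lower by one than the corresponding bound
in~\cite{eko}. The first two cannot be lowered further, since there are
contact structures on $S^3$ with $\cs=2$~\cite{eko}.

\section{The sharpness of the bounds}
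The following lower bound holds even if each surgery is performed along an
arbitrary Legendrian knot in the manifold produced by the preceding ones.

\begin{thm}
\label{thm:sharp}
For every $n\geq 0$ there are tight contact manifolds $(Y,\xi)$ and
$(Y',\xi')$ with $\su(Y,Y')=\su_{\Z}(Y,Y')=n$ such that no sequence of fewer
than $\max(n+2,3)$ contact surgeries along knots, with non-zero rational
coefficients, leads from $(Y,\xi)$ to $(Y',\xi')$.
\end{thm}

For $n\geq 1$ the obstruction is the Euler class. For $n=0$ the Euler class
and the parity force two surgeries to have coefficients of equal sign. We
then exclude the negative sign with the Ozsv\'ath--Szab\'o invariant, and the
positive sign with weak fillability.

\vspace{2mm}

(1) A Dehn surgery along a knot changes $b_1$ by at most one. A non-trivial
surgery along a knot of infinite order in homology lowers~$b_1$, since the
meridian is then the only slope that is torsion in the exterior.

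So if a contact surgery does not lower~$b_1$, the knot is rationally
null-homologous, and its exterior carries all of $H_2(Y;\Q)$. The old and the
new contact structure agree on the exterior. Hence \emph{a contact surgery
that does not lower $b_1$ preserves the property of having non-torsion Euler
class}. The same argument, applied to the dual knot, shows that \emph{one
that does not raise $b_1$ preserves the property of having torsion Euler
class}.

\vspace{2mm}

(2) Let $\Sigma$ be the closed surface of genus two. We need three Stein
fillable contact structures on $\Sigma\times S^1$.

Gompf's diagrams for disc bundles~\cite{gomp} describe $\Sigma\times D^2$ by
four $1$-handles and a Stein $2$-handle along a twofold stabilisation of a
knot with $\tb=3$ and $\rot=0$. Choosing the stabilisations so that the
rotation number is $0$ or~$2$, we obtain contact structures $\alpha_1$ and
$\beta$ on the boundary with
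\[ e(\alpha_1)=0,\qquad\langle e(\beta),[\Sigma]\rangle=2,\qquad
\nu(\alpha_1)=\nu(\beta)=-3.\]
The product of a pair of pants and an annulus, with corners rounded, is a
Stein domain with boundary $\Sigma\times S^1$. It has $c_1=0$ and
$\chi=\sigma=0$. So the induced contact structure $\alpha_0$ satisfies
$e(\alpha_0)=0$ and $\nu(\alpha_0)=-1$. In particular, $\alpha_0$ and
$\alpha_1$ have opposite parity.

\vspace{2mm}

(3) For $n\geq 1$, let $(Y,\xi)=(\Sigma\times S^1,\beta)$. Let $(Y',\xi')$ be
the connected sum of $(\Sigma\times S^1,\alpha_0)$ with $n$ copies of the
tight $S^1\times S^2$. Both are Stein fillable, and $\su=\su_{\Z}=n$. In a
sequence of at most $n+1$ surgeries that raises $b_1$ by~$n$, no surgery can
lower~$b_1$. By (1) the Euler class would remain non-torsion, whereas
$e(\xi')=0$. This proves the theorem for $n\geq 1$.

\vspace{2mm}

(4a) For $n=0$ we need the following fact: \emph{if a contact $r$-surgery
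with $r>0$ on a knot in $(Y,\xi)$ is weakly fillable, then so is $(Y,\xi)$.}

For a positive integer $r$ and the choice of all negative stabilisations,
this is part of \cite[Theorem~1.1]{mato}, where the argument is attributed
to~\cite{cet}. For integral $r$ the only other choice corresponds to
reversing the orientation of the knot. So it suffices to show that every
positive contact surgery is a sequence of positive integral ones.

Measure slopes with respect to the contact framing. Let
$r=s_0,s_1,\ldots,s_l=0$ be the shortest path in the Farey graph from $r$ to
$0$ in the direction of increasing slope. No edge crosses the edge from
$\infty$ to~$0$, so $s_i\in(0,\infty]$ for $i<l$. By Honda's
classification~\cite{hond}, the glued-in solid torus is the union of a solid
torus with dividing slope $s_1$ and basic slices from $s_i$ to $s_{i+1}$,
$1\leq i<l$. Conversely, every such union along a shortest path is tight.

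We argue by induction on~$l$. If $l=1$, then $r=1/k$, and the surgery is a
sequence of $k$ contact $(+1)$-surgeries. If $s_1=\infty$, then $r$ is an
integer. Otherwise, remove the concentric solid torus with dividing
slope~$s_2$. Replace it by the tight solid torus with meridian $s_1$ and
dividing slope~$s_2$, which is a standard neighbourhood of a Legendrian
knot~$C$. The result is a contact $s_1$-surgery on the original knot, with a
path of length $l-1$. We recover the $r$-surgery by a contact surgery on $C$
with slope~$s_0$. In oriented coordinates with $s_1=\infty$ and $s_2=0$, the
slope $s_0$ is adjacent to $\infty$ and lies in $(0,\infty)$. So it is a
positive integer, which completes the induction.

\vspace{2mm}

(4b) Let $c$ denote the Ozsv\'ath--Szab\'o contact invariant with $\Z/2$
coefficients. It is non-zero for Stein fillable structures, zero for
overtwisted ones, and multiplicative under connected sum. Its non-vanishing
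is preserved by contact $(-1)$-surgery~\cite{ozsz,list}, and hence by all
negative contact surgeries. A contact connected sum is weakly fillable if and
only if both summands are; see \cite[Section~8]{elia90}, \cite{gnw} and
\cite[Corollary~1.4]{elia04}.

On $T^3$ consider $\tau_k=\ker(\cos(kz)\,dx-\sin(kz)\,dy)$. The structure
$\tau_1$ is Stein fillable and has $e(\tau_1)=0$. The structure $\tau_2$ is
weakly fillable~\cite{giro}, and $c(\tau_2)=0$ because it has Giroux
torsion~\cite{ghv}. The Seifert fibred rational homology sphere
$B=M(-1;\frac12,\frac12,\frac13)$ carries a Stein fillable contact
structure~$\Theta$, and a contact structure $\Xi$ with $c(\Xi)\neq 0$ that is
not weakly fillable; see \cite[Section~4]{gls}, in particular Theorem~4.13
there. On
\[ Y=Y'=(\Sigma\times S^1)\# T^3\# B\]
set
\[ \xi=\alpha_j\#\tau_1\#\Xi,\qquad\xi'=\beta\#\tau_2\#\Theta,\]
where $j\in\{0,1\}$ is chosen so that $\xi$ and $\xi'$ have opposite parity.
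Then $\xi$ has torsion Euler class and $c(\xi)\neq 0$, and it is not weakly
fillable. The structure $\xi'$ has non-torsion Euler class and $c(\xi')=0$,
and it is weakly fillable. In particular, both are tight.

Suppose that a sequence of at most two contact surgeries leads from $(Y,\xi)$
to $(Y,\xi')$. By (1), one of them raises~$b_1$. So there are exactly two,
with coefficients $r_1$ and~$r_2$, and both change~$b_1$. By~(ii),
\[ 2\equiv\nu(\xi')-\nu(\xi)\equiv-\sign(r_1)-\sign(r_2)\pmod 4,\]
so $r_1$ and $r_2$ have the same sign. If they are negative, then
$c(\xi')\neq 0$. If they are positive, then $\xi$ is weakly fillable by~(4a).
Either conclusion is false.

\vspace{2mm}

This completes the proof of Theorem~\ref{thm:sharp}. \qed

\begin{rem}
The bound $\cs_{\pm 1}(Y,\xi)\leq\su_{\Z}(Y)+2$ of the corollary is also
attained for every value $n$ of $\su_{\Z}(Y)$. Let $Y$ be the connected sum
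of $n$ copies of $S^1\times S^2$, with its tight contact structure~$\xi$. The
linking matrix of an integral diagram for $Y$ with at most $n+1$ components
is congruent over $\Z$ to the zero matrix of size~$n$, or to its sum with
$(\pm 1)$. By~\eqref{eqn:d3}, if such a $(\pm 1)$-diagram represents
$\xi[m]$, then $m$ lies within a bounded distance of $\pm k^2/4$ for some
integer~$k$. Hence $\cs_{\pm 1}(Y,\xi[m])=n+2$ for all $m$ outside a set of
density zero.
\end{rem}

\end{document}
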